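# A Quantitative No Go Theorem for Self Tuning Brane Worlds

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The vacuum energy that curves our universe is up to 120 orders of magnitude below the contributions expected from quantum field theory. Brane worlds seem to offer a way out. The vacuum energy of the standard model is part of the tension $T$ of a brane, and it might curve only the extra dimension. A model whose brane stays flat for a whole range of $T$ is called self tuning. The review [1] ends with a no go theorem, taken from [2], for models with one bulk scalar described by a superpotential: a flat brane with a regular bulk and a finite Planck mass requires a fine tuning.

This theorem concerns an exactly flat brane and a bulk that is regular all the way. Observation asks only for a nearly flat brane, and an effective theory need not hold at arbitrarily large redshift. A model could have no exactly flat solution for almost any $T$, and yet have an exponentially small curvature for a sizeable range of $T$. It could also postpone its singularity to an enormous redshift. Since warping produces exponentially small numbers so easily, these possibilities deserve attention. The theorem of [1, 2] does not address them.

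We exclude both, and we determine how much tuning is needed. Consider a fixed model with any number of bulk scalars, and configurations with bounded Planck mass and controlled bulk fields. Suppose that the equations for a flat brane hold up to an error $\epsilon$, and only until the warp factor $e^{A}$ has dropped to $\epsilon^{1/4}$. We prove that for every $\delta>0$ the tensions which allow this can be covered by

$$c_\delta\,\epsilon^{-\delta}\quad\text{intervals of length }\epsilon .$$

So, as $\epsilon\to0$, all but a vanishing fraction of the $\log_{10}(1/\epsilon)$ digits of $T$ must be tuned. The exponent is optimal, and the statement is false for $\delta=0$. The error may come from four dimensional curvature, time dependence or matter. We assume no superpotential, no $\mathbb Z_2$ symmetry, no stability, and nothing about the remaining part of the bulk.

Section 2 sets up the equations. Section 3 contains three examples, the theorem and its proof. Applications and limitations follow in section 4. Earlier work is discussed in section 5.

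## 2 Brane worlds with bulk scalars

### 2.1 Equations of motion

We use the normalizations of [1], with unit five dimensional Planck mass, but allow for $n$ scalars with a positive definite target space metric $\gamma_{IJ}(\Phi)$:

$$S=\int d^5x\sqrt{-G}\Big(R-\tfrac43\gamma_{IJ}\,\partial\Phi^I\!\cdot\partial\Phi^J-V(\Phi)\Big)-\int d^4x\sqrt{-g}\,f(\Phi,T).\tag{2.1}$$

Typical couplings are $f=f_0(\Phi)+T$ and $f=Te^{b\cdot\Phi}$. The two sides of the brane are labeled by $\pm$. On each of them $y\ge0$ is the distance from the brane, and a prime denotes $\partial_y$. For the flat ansatz $ds^2=e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$ with $A(0)=0$, we define

$$k=-A',\qquad \Pi_I=\gamma_{IJ}\Phi'^J,\qquad h=\tfrac43\gamma^{IJ}\Pi_I\Pi_J-V .$$

We collect the variables in $x=(\Phi,\Pi,k)\in\mathbb R^D$, where $D=2n+1$. The bulk equations are $x'=X(x)$ and $C(x)=0$, with

$$X=\Big(\tfrac38\,\partial_\Pi h,\;\;4k\Pi-\tfrac38\,\partial_\Phi h,\;\;\tfrac16\,\Pi\cdot\partial_\Pi h\Big),\qquad C=12k^2-h .\tag{2.2}$$

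Direct differentiation shows that $C$ is conserved along $X$. The jump conditions are $J=0$, where $J=(J_\Phi,J_\Pi,J_k)$ is evaluated at $y=0$:

$$\begin{aligned}J_\Phi&=\Phi_+-\Phi_-,\\ J_\Pi&=\Pi_++\Pi_--\tfrac38\,\partial_\Phi f(\Phi_+,T),\\ J_k&=k_++k_--\tfrac16 f(\Phi_+,T).\end{aligned}\tag{2.3}$$

The theorem will refer only to (2.2) and (2.3). It therefore applies also to non canonical kinetic terms. If the scalar Lagrangian reduces to $-\ell(\Phi,\Phi')$, one sets $\frac83\Pi=\partial\ell/\partial\Phi'$ and $h=\frac83\Pi\cdot\Phi'-\ell$, provided that this Legendre transformation is regular.

### 2.2 A consistency condition for families of solutions

Introduce the one form

$$\theta=6\,dk-\tfrac83\,\Pi\cdot d\Phi .$$

From (2.2) we find $i_X\theta=0$ and

$$i_Xd\theta=-\tfrac{32}{3}k\,\Pi\cdot d\Phi+dh=4k\theta-dC .$$

Hence the Lie derivative of $\theta$ along $X$ is $4k\theta-dC$. Now take a smooth family of solutions of $x'=X(x)$, and let $d$ denote the variation within the family at fixed $y$. Along each member of the family,

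$$\big(e^{4A}\theta\big)'=-e^{4A}\,dC .\tag{2.4}$$

At the brane, varying $J_k$ and using $J_\Pi$ to eliminate $\partial_\Phi f$ gives

$$\partial_Tf\;dT=\theta_+(0)+\theta_-(0)-\tfrac83\,\Pi_-\cdot dJ_\Phi+\tfrac83\,J_\Pi\cdot d\Phi_+-6\,dJ_k .\tag{2.5}$$

For exact solutions, these two identities say that $dT$ is proportional to the sum of the values of $e^{4A}\theta$ deep in the bulk on the two sides. A family with bounded variations can therefore hardly change $T$. The difficulty is that variations typically grow exponentially with $y$, and that the acceptable solutions need not form a smooth family at all.

### 2.3 Departures from flat slices

Any solution of (2.1) can be compared with the flat equations. In Gaussian normal coordinates we write

$$ds^2=g_{\mu\nu}\,dx^\mu dx^\nu+dy^2,\qquad \tfrac12\partial_yg_{\mu\nu}=-k\,g_{\mu\nu}+\sigma_{\mu\nu},$$

with $\sigma_{\mu\nu}$ traceless. Along one normal geodesic we define $A=-\int_0^yk$, and $\Pi$ as before. Let

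$$\sigma^2=\sigma_{\mu\nu}\sigma^{\mu\nu},\qquad \mathcal R=R^{(4)}-\tfrac43\gamma_{IJ}\,\partial_\mu\Phi^I\partial^\mu\Phi^J .$$

The $yy$ component of the Einstein equations gives $C=\sigma^2+\mathcal R$. The Raychaudhuri equation reads

$$4k'-4k^2-\sigma^2=\tfrac43\gamma^{IJ}\Pi_I\Pi_J+\tfrac13V .$$

Eliminating $V$ and adding the scalar equations, we obtain the exact relations

$$x'-X(x)=\Big(0,\;-\gamma_{IJ}\Box\Phi^J,\;\tfrac13\sigma^2+\tfrac1{12}\mathcal R\Big),\qquad C=\sigma^2+\mathcal R .\tag{2.6}$$

Here $\Box$ is the wave operator of the slice, including the target space connection.

Suppose that further terms on the brane add $S_{\mu\nu}$ to its energy momentum tensor $-fg_{\mu\nu}$, and $s_I$ to the source $\partial_If$. Matter and induced gravity terms are examples. Then the jump conditions become

$$J=\big(0,\;\tfrac38s,\;-\tfrac1{24}S^\mu{}_\mu\big).\tag{2.7}$$

## 3 The amount of fine tuning

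### 3.1 Approximate vacua

From now on $|\cdot|$ is the maximum norm. Fix $L\ge1$, $\mu>0$ and a set $K\subset\mathbb R^n$, which need not be bounded. Define

$$\Omega=\{x:\ \Phi\in K,\ |\Pi|\le L,\ |k|\le L\},$$

and let $\Omega_s$ be its open $s$-neighborhood. One may think of $\Omega$ as the region in which the effective theory is trusted. Our assumptions on the model are:

- **(M1)** The function $h$ is smooth on $\Omega_2$, and each of its derivatives of order one or higher is bounded there. Moreover, $\Pi\cdot\partial_\Pi h\ge\mu|\Pi|^2$ on $\Omega_2$.
- **(M2)** The function $f$ is smooth, and $\partial_Tf\ge\mu$ for $|\Phi|,|T|\le L+1$.

For (2.1) with smooth $\gamma$ and $V$, condition (M1) holds with some $\mu>0$ for every compact $K$. It holds for $K=\mathbb R^n$ if $\gamma$, $\gamma^{-1}$, $V$ and their derivatives are bounded, so that runaway solutions are allowed in that case.

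An **$\epsilon$-vacuum** with tension $T$ is a pair of $C^1$ curves $x_\pm:[0,Y_\pm]\to\Omega$ with $|T|\le L$ and $|\Phi_\pm(0)|\le L$, subject to the following conditions. We put $A=-\int_0^yk$, and each condition is imposed on both sides.

- **(V1)** The contribution to the Planck mass is bounded: $\int_0^Ye^{2A}dy\le L$.
- **(V2)** The curve reaches a large redshift: $e^{4A(Y)}\le\epsilon$.
- **(V3)** The redshifted error in the bulk is small: $\int_0^Ye^{4A}\,|x'-X(x)|\,dy\le\epsilon$.
- **(V4)** The errors at the brane are small: $|C(x(0))|\le\epsilon$ and $|J|\le\epsilon$.

Nothing is required for $y>Y$. We write $\mathcal T(\epsilon)$ for the set of tensions that admit an $\epsilon$-vacuum.

### 3.2 Three examples

The following examples show what a general theorem can and cannot say. All of them are $\mathbb Z_2$ symmetric, with $\gamma_{IJ}=\delta_{IJ}$, $K=[-2,2]^n$ and $L=15$.

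**A detuned Randall–Sundrum brane.** Take $V=-12$, $f=T$, $\Phi=0$ and de Sitter slices with $R^{(4)}=12\bar\Lambda e^{-2A}$. Then

$$k^2=1+\bar\Lambda e^{-2A},\qquad T=12\sqrt{1+\bar\Lambda}.$$

By (2.6), this solution, cut off at $e^{4A}=\epsilon$, is an $\epsilon$-vacuum for $0\le\bar\Lambda\le\epsilon/12$. Thus $\mathcal T(\epsilon)$ contains an interval of length $\epsilon/3$.

**A quartic potential.** Take $n=1$, $f=T$ and $V=-12-12\Phi^2+6\Phi^4$. Solving $C=0$ for $k>0$ leaves the planar system

$$\Phi'=\Pi,\qquad \Pi'=4k\Pi-9\Phi+9\Phi^3 .$$

The point $(1,0)$ is a saddle. Consider the orbit that approaches it from $\Phi<1$ as $y\to\infty$. Since $k$ increases along this orbit,

$$12k^2=\tfrac43\Pi^2-V<18 .$$

It follows that $|\Phi|<1$ and $1\le k<\sqrt{3/2}$ throughout. By LaSalle's invariance principle, the orbit tends to the origin as $y\to-\infty$. The origin is a focus with eigenvalues $2\pm i\sqrt5$. So $\Pi$ vanishes at infinitely many points $\Phi_j$, with $|\Phi_{j+1}/\Phi_j|\to e^{-2\pi/\sqrt5}$.

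Cutting the orbit at $\Phi_j$ and gluing two copies yields an exact flat solution with

$$T_j=12\sqrt{1+\Phi_j^2-\Phi_j^4/2}.$$

All $T_j$ belong to every $\mathcal T(\epsilon)$, and they converge geometrically to 12. Covering $\mathcal T(\epsilon)$ thus takes at least a constant times $\log(1/\epsilon)$ intervals of length $\epsilon$.

**A landscape.** Take $V=-12$ and $f=T+\sum_{I=1}^n2^{-I}\sin^2\Phi^I$. Constant scalars $\Phi^I\in\{0,\pi/2\}$ give flat solutions for $2^n$ tensions with spacing $2^{-n}$. Hence $\mathcal T(2^{-n})$ contains $[11,12]$. The constant in any general bound must therefore grow exponentially with $n$.

### 3.3 A quantitative no go theorem

**Theorem.** *Assume (M1) and (M2). For every $\delta>0$ there is a constant $c_\delta$ such that, for all $0<\epsilon<1$, the set $\mathcal T(\epsilon)$ is covered by at most $c_\delta\,\epsilon^{-\delta}$ intervals of length $\epsilon$. In particular, its outer measure is at most $c_\delta\,\epsilon^{1-\delta}$. The constant depends only on $\delta$, $n$, $L$, $\mu$ and bounds on finitely many derivatives of $h$ and $f$.*

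By the first example, the power $\epsilon^{1-\delta}$ cannot be replaced by a power larger than one. By the second, the covering statement fails for $\delta=0$ even in a polynomial model.

Here is the plan of the proof. We cover all $\epsilon$-vacua by smooth families within which the variations stay bounded. On each family, (2.4) and (2.5) force $T$ to be almost constant. The number of families could a priori be a large power of $1/\epsilon$. It is not, because $k$ is bounded and increases whenever the scalars move, so that an orbit can move appreciably only a bounded number of times. Sections 3.4 and 3.5 turn this observation into a counting estimate, and section 3.6 completes the proof.

### 3.4 Smooth parameterizations

Let $Q_l=(0,1)^l$. For a $C^r$ map $u$ on $Q_l$, let $\|u^{(s)}\|$ be the supremum of the operator norm of its $s$th derivative, and put

$$\|u\|_r=\max_{1\le s\le r}\|u^{(s)}\| .$$

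The values of $u$ do not enter this seminorm. The image of $u$ has diameter at most $\|u\|_1$.

For an integer $p\ge1$, we can cover $Q_l$ by at most $(2p)^l$ overlapping open subcubes of side $1/p$, and rescale each of them to $Q_l$. This divides $\|u^{(s)}\|$ by at least $p^s$. We call this operation subdivision.

We use one non elementary result, the algebraic lemma of Yomdin and Gromov [3, 4], in the form stated in section 1.1.1 of [5].

> A semialgebraic subset of $[0,1]^{l'}$ of dimension at most $l$ is covered by the images of finitely many $C^r$ maps from $Q_l$ into the set, whose partial derivatives up to order $r$ are bounded by $r!$. The number of maps is bounded in terms of $l$, $l'$, $r$ and the number and degrees of the defining polynomials. It does not depend on their coefficients.

The following consequence is standard [3, 4].

**Lemma 1.** *There is a constant $\kappa=\kappa(l,l',r)$ with the following property. Let $u:Q_l\to\mathbb R^{l'}$ be $C^r$, with $\|u^{(r)}\|\le M$ and $M\ge1$. Then the set $\{|u|\le1\}$ is covered by the images of at most $\kappa M^{l/r}$ maps $\chi:Q_l\to Q_l$ with $\|\chi\|_r\le1$ and $\|u\circ\chi\|_r\le1$.*

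*Proof.* Subdivision with $p=\lceil M^{1/r}\rceil$ reduces the claim to $M=1$. Let $P$ be the Taylor polynomial of $u$ of degree $r-1$ at the center of the cube. The remainder $u-P$ and its derivatives up to order $r$ are bounded by one. In particular, $|u|\le1$ implies $|P|\le2$.

Apply the algebraic lemma, after a fixed rescaling, to the graph of $P$ over $\{z\in Q_l:|P(z)|\le2\}$. This gives a bounded number of maps $(\chi,P\circ\chi)$ with bounded derivatives. By the chain rule, $(u-P)\circ\chi$ has bounded derivatives too. A last subdivision reduces all bounds to one. ∎

### 3.5 Counting orbits

Choose a smooth cutoff function with bounded derivatives which equals one on $\Omega_1$ and is supported in $\Omega_2$. A mollified characteristic function of $\Omega_{3/2}$ will do. Multiplying $X$ by it gives a vector field on $\mathbb R^D$ with bounded derivatives. Let $F_y$ be its flow, and let $\omega\ge4L$ bound the field and its first derivative. Then the first derivative of $F_y$ is bounded by $e^{\omega y}$. Its higher derivatives are bounded on each bounded range of $y$.

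**Lemma 2.** *For every $r\ge2$ there is a constant $c$ with the following property. Take any $t\ge0$ and any unit cube in $\mathbb R^D$. The points $x$ of the cube with $F_y(x)\in\Omega_1$ for all $0\le y\le t$ are covered by the images of at most*

$$c\,e^{3\omega Dt/r}$$

*maps $\psi:Q_D\to\mathbb R^D$ which satisfy*

$$\|\psi\|_r\le c,\qquad\|F_t\circ\psi\|_r\le c,\qquad\|F_y\circ\psi\|_1\le c\quad(0\le y\le t).$$

*Proof.* Choose a step length $m\ge1$ so large that

$$4^D\kappa(D,2D,r)\le e^{\omega Dm/r}.$$

If $\|\varphi\|_r\le\eta\le1$, the chain rule gives

$$\|(F_m\circ\varphi)^{(r)}\|\le e^{\omega m}\eta+c(m,r)\,\eta^2 ,$$

because all terms but one contain at least two derivatives of $\varphi$ as factors. We fix $\eta$ so small that the right hand side is at most $2e^{\omega m}\eta$.

Divide an orbit into steps of length $m$. Call a step slow if its two endpoints differ by at most $\eta$, and fast otherwise.

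We first show that the number of fast steps is bounded independently of $t$. In $\Omega_1$ we have $k'\ge\mu|\Pi|^2/6$ and $|\Pi'|\le\omega$. The inequality in (M1) also forces $\partial_\Pi h=0$ at $\Pi=0$, and therefore $|\Phi'|\le c|\Pi|$.

Suppose that $k$ increases by less than $\nu$ during a step. Then $\int|\Pi|^2dy\le6\nu/\mu$ over that step. Since $\Pi$ has Lipschitz constant $\omega$, the maximum of $|\Pi|$ on the step tends to zero with $\nu$, uniformly in the orbit. So do the changes of $\Phi$, $\Pi$ and $k$. Hence there is a $\nu>0$ such that every fast step increases $k$ by at least $\nu$. As $|k|<L+1$, there are at most $q=\lceil2(L+1)/\nu\rceil$ fast steps.

The positions of the fast steps can be chosen in at most $(t+1)^q$ ways. Fix one choice. By induction on $j$, we cover the corresponding initial points by maps $\psi$ with

$$\|\psi\|_r\le1,\qquad\|F_{jm}\circ\psi\|_r\le\eta,\qquad\|F_{im}\circ\psi\|_1\le\eta\quad(i\le j).\tag{3.1}$$

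For $j=0$ we use affine maps onto cubes of side $\eta$.

Given a map $\psi$ satisfying (3.1), put $\varphi=F_{jm}\circ\psi$, and let $z_0$ be the center of $Q_D$. If the next step is slow, its endpoint is within $2\eta$ of the point $\xi=\varphi(z_0)$. If it is fast, its endpoint lies in the image of $F_m\circ\varphi$, whose diameter is at most $e^{\omega m}\eta$. It is then within $2\eta$ of one of at most $(2e^{\omega m})^D$ points $\xi$.

For each such $\xi$, apply Lemma 1 with $M=e^{\omega m}$ to

$$u=\Big(\psi-\psi(z_0),\ \frac{F_m\circ\varphi-\xi}{2\eta}\Big),$$

and subdivide once more with $p=2$. The resulting maps $\psi\circ\chi$ satisfy the first two bounds of (3.1) for $j+1$. They also inherit the earlier first derivative bounds, since $\|\chi\|_1\le1$.

A slow step thus multiplies the number of maps by at most

$$4^D\kappa\,e^{\omega Dm/r}\le e^{2\omega Dm/r}.$$

A fast step costs an additional constant factor, and this happens at most $q$ times. After $\lfloor t/m\rfloor$ steps the total number of maps is at most

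$$c\,(t+1)^q\,e^{2\omega Dt/r}\le c'e^{3\omega Dt/r}.$$

Flowing for an additional distance less than $m$ changes the bounds (3.1) only by constants. ∎

### 3.6 Proof of the theorem

We may assume $\delta\le1$. Put

$$\beta=\delta/4,\qquad\tau=\log(1/\epsilon),\qquad y_*=e^2L .$$

It suffices to treat small $\epsilon$, because $\mathcal T(\epsilon)\subset[-L,L]$. The integer $r$ will be chosen at the end. Constants $c$ may change from line to line and may depend on $\beta$ and $r$, but not on $\epsilon$. The label $\pm$ is suppressed when both sides are treated alike.

**Step 1: the length of the curves.** Take an $\epsilon$-vacuum, and replace $Y$ by the first point at which $e^{4A}=\epsilon^{1-\beta}$. Define

$$\rho(y)=\int_0^y|x'-X(x)|\,dy' .$$

Then (V3) gives $\rho(Y)\le\epsilon^\beta$.

By (V1), $A$ reaches $-1$ at some $y\le y_*$. So $k\ge1/y_*$ at some point of $[0,y_*]$. The $k$ component of $X$ is not negative. From that point on, therefore,

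$$k\ge1/y_*-\epsilon^\beta\ge1/(2y_*).$$

Before that point we have $k\ge-L$. We conclude that

$$Y\le y_*\tau,\qquad A(y)\le A(y')+Ly_*\quad\text{for }0\le y'\le y\le Y.\tag{3.2}$$

The second inequality, combined with (V3), (V4) and the conservation of $C$ along $X$, yields

$$\rho(y)\le c\,\epsilon\,e^{-4A(y)},\qquad|C(x(y))|\le c\,\epsilon\,e^{-4A(y)}.\tag{3.3}$$

**Step 2: replacing the curves by broken orbits.** Put

$$t=\frac{\beta\tau}{4\omega},\qquad B=\lfloor Y/t\rfloor .$$

Then $e^{4Lt}\le e^{\omega t}=\epsilon^{-\beta/4}$. We have $B\ge1$, since $Y\ge(1-\beta)\tau/(4L)$. We also have $B\le B_*=4\omega y_*/\beta$, which is independent of $\epsilon$.

For $0\le b<B$ define

$$x_b=x(bt),\qquad a_b=\lfloor A(bt)\rfloor,\qquad w_b=\epsilon^{1-\beta}e^{-4a_b}.$$

Gronwall's inequality gives, for $0\le y\le t$ and small $\epsilon$,

$$|F_y(x_b)-x(bt+y)|\le\epsilon^{-\beta/4}\rho\big((b+1)t\big)\le\epsilon^{3\beta/4}\le1/\tau .\tag{3.4}$$

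In particular, these orbit segments lie in $\Omega_1$. Inserting (3.3) into the first bound of (3.4), and using (V4), we find for small $\epsilon$

$$|x_b-F_t(x_{b-1})|\le w_b\quad(b\ge1),\qquad|C(x_b)|\le w_b,\qquad|J|\le w_0=\epsilon^{1-\beta}.\tag{3.5}$$

We call $(T,x_b^\pm)$ the data of the vacuum. Its type consists of the integers $B_\pm$ and $a_b^\pm$, together with a unit lattice cube containing each $x_b^\pm$. By (3.2) and the bound on $X$, we have $|a_b|,|x_b|\le c\tau$. So there are at most $\tau^c$ types.

**Step 3: covering the data.** Fix a type. Apply Lemma 2 to each of the $B_++B_-$ orbit segments. Subdivide the resulting maps, at the cost of a power of $\tau$, until

$$\|F_y\circ\psi\|_1\le1/\tau\qquad(0\le y\le t).$$

Cover the range of $T$ by open intervals of length one, and take products of all these maps. We obtain charts on $Q_l$, with $l\le l_*=1+2DB_*$, which cover the data of all vacua of the given type. Since $(B_++B_-)t\le2y_*\tau$, their number is at most

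$$\tau^c\,\epsilon^{-6\omega Dy_*/r}.$$

Discard the charts that contain no such data. In each remaining chart choose one vacuum as a reference.

Every point of the chart defines on each side a broken orbit

$$\hat x(bt+y)=F_y(x_b),\qquad0\le y<t .$$

By (3.4), it stays within $2/\tau$ of the reference curve. It therefore lies in $\Omega_1$ and follows the original field $X$. Its warp function $\hat A=-\int_0^y\hat k$ differs from that of the reference curve by at most $2Y/\tau\le2y_*$. Using (3.2) and $Y-Bt<t$, we obtain throughout the chart

$$w_b\,e^{4\hat A(y)}\le c\,\epsilon^{1-\beta}\quad\text{for }bt\le y\le(b+1)t,\qquad e^{4\hat A(Bt)}\le c\,\epsilon^{1-2\beta}.\tag{3.6}$$

Let $u$ be the map on $Q_l$ whose components are

$$\frac{x_b^\pm-F_t(x_{b-1}^\pm)}{w_b^\pm},\qquad\frac{C(x_b^\pm)}{w_b^\pm},\qquad\frac{J}{w_0}.$$

The numerators have bounded derivatives up to order $r$, by Lemma 2, (M1) and (M2). Also $w_b\ge\epsilon/c$, by (3.2). Hence $\|u^{(r)}\|\le c/\epsilon$.

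By (3.5), the data of all vacua of our type in this chart lie in $\{|u|\le1\}$. Lemma 1 covers this set by at most $c\,\epsilon^{-l_*/r}$ smaller charts. We keep only those which meet it. On each of them, $|u|\le2$, and the first derivatives of $u$ and of $\hat x(y)$ are bounded by one.

**Step 4: the tension is almost constant on each chart.** Fix a point of one of the smaller charts, and let $d$ be the derivative along a tangent vector of norm one. Consider

$$\theta(y)=6\,d\hat k-\tfrac83\,\hat\Pi\cdot d\hat\Phi .$$

We integrate $e^{4\hat A}\theta$ from the far end back to the brane. There are three contributions.

- At the far end, $|\theta|\le c$. By (3.6), $|e^{4\hat A}\theta|\le c\,\epsilon^{1-2\beta}$ there.
- Within the $b$th segment, $|dC|=|dC(x_b)|\le w_b$. So (2.4) and (3.6) give $|(e^{4\hat A}\theta)'|\le c\,\epsilon^{1-\beta}$.
- At $y=bt$, the broken orbit jumps by an amount $\Delta$ with $|\Delta|\le2w_b$ and $|d\Delta|\le w_b$. Thus $\theta$ jumps by at most $cw_b$, and $e^{4\hat A}\theta$ by at most $c\,\epsilon^{1-\beta}$.

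Adding these, we get

$$|\theta_\pm(0)|\le c\,\epsilon^{1-2\beta}+c\,(y_*\tau+B_*)\,\epsilon^{1-\beta}\le c\,\epsilon^{1-2\beta}.$$

Moreover, $|J|\le2\epsilon^{1-\beta}$ and $|dJ|\le\epsilon^{1-\beta}$. Now (2.5) and (M2) imply

$$|dT|\le c\,\epsilon^{1-2\beta}.$$

The values of $T$ on the chart are therefore covered by $c\,\epsilon^{-2\beta}$ intervals of length $\epsilon$.

Multiplying the numbers of types, charts and intervals, we have covered $\mathcal T(\epsilon)$ by at most

$$\tau^c\;\epsilon^{-2\beta-(6\omega Dy_*+l_*)/r}$$

intervals of length $\epsilon$. The quantities $\omega$, $y_*$ and $l_*$ do not depend on $r$. We can thus choose $r\ge(6\omega Dy_*+l_*)/\beta$. Since $\tau^c\le c'\epsilon^{-\beta}$, the total is at most $c'\epsilon^{-4\beta}=c'\epsilon^{-\delta}$. Only finitely many derivatives of $h$ and $f$ have been used. ∎

## 4 Applications

Throughout this section the model is (2.1), and (M1) and (M2) are assumed. Except in section 4.3, we keep $L$ and $K$ fixed and require $|T|,|\Phi(0)|\le L$.

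### 4.1 Curved branes and singularities

Consider solutions with maximally symmetric slices, $R^{(4)}=12\bar\Lambda e^{-2A}$, where $|\bar\Lambda|\le\lambda$. Suppose that on both sides they stay in $\Omega$ and obey (V1) until the warp factor has dropped to $e^A=a$.

By (2.6), the integral in (V3) equals $|\bar\Lambda|\int e^{2A}dy\le L\lambda$, and $C(x(0))=12\bar\Lambda$. Such a solution is an $\epsilon$-vacuum with $\epsilon=12L\lambda+a^4$. Whenever this number is less than one, the theorem gives

$$\boxed{\ \text{measure of the allowed tensions}\ \le\ c_\delta\,\big(12L\lambda+a^4\big)^{1-\delta}.\ }\tag{4.1}$$

First take $a=\lambda^{1/4}$. The measure of the tensions giving $|\bar\Lambda|\le\lambda$ is then at most $\lambda^{1-o(1)}$. To leading order in the exponent, this is no better than the detuned Randall–Sundrum brane. In particular, there is no range of tensions of fixed size on which the curvature can be made arbitrarily small.

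In the region $e^A\ge\lambda^{1/4}$, bounds on $k$ and $\Pi$ follow from bounds on $\Phi$ and on the bulk curvature. Indeed, the sectional curvatures are $\bar\Lambda e^{-2A}-k^2$ and $k'-k^2$, and $|\bar\Lambda|e^{-2A}\le\lambda^{1/2}$ there.

Next take $\lambda=0$. Whatever lies beyond the redshift $a$ can then accommodate a set of tensions of measure at most $a^{4-o(1)}$. It may be a singularity, its stringy resolution, a horizon or a second brane. Self tuning over a fixed range therefore requires the solution to leave the controlled region, or to end, at a redshift that is bounded in terms of that range. This conclusion does not depend on any model for the singularity.

### 4.2 Solutions without symmetry

Now take an arbitrary solution, possibly time dependent and inhomogeneous. Choose one point of the brane and follow the two normal geodesics. Define

$$\mathcal G=|\sigma^2|+|\mathcal R|+\max_I|\gamma_{IJ}\Box\Phi^J| .$$

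Suppose that the two curves stay in $\Omega$, obey (V1) and (V2), and satisfy

$$\mathcal G(0)+\int_0^Ye^{4A}\,\mathcal G\,dy\le\epsilon,\qquad|S^\mu{}_\mu|\le\epsilon,\qquad|s|\le\epsilon .\tag{4.2}$$

By (2.6) and (2.7), they form an $\epsilon$-vacuum. Hence $T$ lies in the same set of measure at most $c_\delta\,\epsilon^{1-\delta}$.

For instance, the first condition in (4.2) holds if $\mathcal G\le\epsilon\,e^{-2A}/(L+1)$. This is the natural scaling of four dimensional gradient terms. Slow cosmological evolution of this kind cannot relax the tuning.

### 4.3 Flat branes

Finally, consider exactly flat solutions on the whole line, with finite Planck mass and bounded $\Phi$ and $A'$. Let $\partial_Tf>0$ everywhere.

The constraint $C=0$ bounds $\Pi$. Finiteness of the Planck mass makes $e^{A}$ take arbitrarily small values on both sides. So, for some integer $L$ and $K=[-L,L]^n$, such a solution gives an $\epsilon$-vacuum for every $\epsilon$. By the theorem, $\bigcap_\epsilon\mathcal T(\epsilon)$ has box dimension zero for each $L$. The set of all tensions admitting such a solution therefore has Hausdorff dimension zero.

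The asymptotically AdS solutions of [1, 2] belong to this class. Their fine tuning is recovered as the limit $\epsilon\to0$.

### 4.4 What the theorem does not say

We have not evaluated $c_\delta$. The result fixes the exponent as $\epsilon\to0$, but it gives no numerical bound at $\epsilon=10^{-120}$. By the third example of section 3.2, no useful bound of that kind can be uniform in the number of fields.

The bounds in (M1) matter. Solutions that run off to regions where the derivatives of $V$ or $\gamma$ are unbounded are constrained only until they leave $\Omega$. Higher curvature terms in the bulk are covered only when their effect is as small as (V3) and (V4) require. Likewise, (4.2) is an assumption about the bulk and is not derived from observations on the brane.

## 5 Bibliography and further reading

### 5.1 Review articles

The setup and normalizations are those of [1]. The four dimensional no go theorem is due to Weinberg [6]. Our argument develops his observation that a flat vacuum requires a stationary point at which the action also vanishes.

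### 5.2 Research papers

The single brane model is that of Randall and Sundrum [7]. The equations with a bulk scalar and curved slices are given in [8]. Self tuning was proposed in [9, 10]. Förste, Lalak, Lavignac and Nilles [11] showed that consistency conditions bring the fine tuning back at the singularities. Equation (4.1) bounds this effect without specifying how the singularity is resolved.

The closest earlier result is the theorem of Csáki, Erlich, Grojean and Hollowood [2]. That paper also contains the fact that a variation of the superpotential grows like $e^{-4A}$, which is (2.4) for one scalar and exact solutions. Cline and Firouzjahi [12] proved a no go theorem for shielding the singularity by a horizon. Förste, Kim and Lee [13] treated stable solutions with a general three form Lagrangian and estimated the amount of tuning in one model. These theorems concern exact solutions with prescribed symmetry. We are not aware of an earlier general bound on the measure of the tensions that allow a nearly flat brane.

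Existing self tuning proposals fall outside our assumptions in identifiable ways:

- The singular solutions of [9, 10] leave $\Omega$ at a moderate redshift.
- In the three form model of [14], the flux, which plays the role of $\Pi$, grows like $e^{-4A}$.
- The asymmetrically warped solutions of [15] have a shear that is not small.
- Holographic self tuning [16] violates (V1) on one side.
- The cuscuton model of [17] has no regular Legendre transformation.

The monotonicity of $k$ is the holographic $c$-theorem [18]. Oscillating flows like the one in our second example are described in [19]. The third example follows the idea of field theory landscapes [20].

On the mathematical side, bounds on near critical values of functions of finitely many variables are due to Yomdin [21]. Lemma 1, and its iteration along an orbit, come from the work of Yomdin and Gromov on entropy [3, 4]. What we have added is the bound on the number of fast steps for the brane world flow, the treatment of approximate solutions by a bounded number of broken orbits, and their combination with (2.4) and (2.5).
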